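\documentclass[journal,onecolumn,10pt,letterpaper]{IEEEtran}
\usepackage{cite,mathtools,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\BLANK{\mathfrak{E}}
\newcommand\IND{\mathds{1}}
\newcommand\PR{\mathds{P}}
\newcommand\EXP{\mathds{E}}
\newcommand\integers{\mathds{Z}}
\newcommand\AV[1]{\langle #1\rangle}

\begin{document}

\title{The distortion-transmission function of a symmetric Markov source:
a proof by list guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakravorty and Mahajan determined the least distortion with which a symmetric
random walk on the integers can be tracked in real time when transmissions are
rationed. The answer is a piecewise linear, convex, and decreasing function of
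the budget, and its vertices are attained by threshold strategies. We give a
short, self-contained proof that treats the discounted and long-term average
setups together and needs neither their growth assumption nor their assumption
on Lagrange multipliers.

The proof lets the receiver guess a list of source values. Under any strategy,
the success probabilities of such lists obey a linear inequality, which comes
from cutting a rectangular grid into hooks. Threshold strategies turn the
inequality into an equality, and subtracting the two relations shows that they
are optimal. No dynamic program, Lagrange relaxation, or rearrangement theorem
is used. We also correct the per-step randomization probability in the original
statement; a birth-death source shows that the correction is necessary.
\end{abstract}

\begin{IEEEkeywords}
Real-time communication, remote estimation, threshold strategies, list guessing,
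symmetric chain decomposition.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation and literature overview}

A sensor with a small battery can report only some of its measurements, while a
remote receiver needs an estimate at every instant. A natural scheme is for the
receiver to hold the last reported value and for the sensor to report when that
value is too far off. It is not obvious that this scheme is optimal, because
silence carries information. The two parties could agree on an irregular,
history-dependent set of values for which the sensor keeps quiet, and the
receiver could exploit that agreement.

For random walks with symmetric unimodal steps, such agreements are known not to
help. In~\cite{HMY}, Hajek, Mitzel, and Yang established this for paging and
registration in cellular networks, using majorization and rearrangement
inequalities. In~\cite{LM}, Lipsa and Martins treated remote estimation of
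scalar Gauss-Markov processes with a price per transmission. In~\cite{NBTV},
Nayyar, Ba\c{s}ar, Teneketzis, and Veeravalli combined majorization with a
dynamic program on the receiver's beliefs to treat integer-valued sources with
bounded steps over a finite horizon.

In~\cite{CM14}, Chakravorty and Mahajan solved the infinite horizon problem with
a constraint on the number of transmissions. Their proof extends the structural
results of~\cite{NBTV} to unbounded steps, passes to a discounted dynamic
program and then to the vanishing discount limit, calibrates a Lagrange
multiplier for each threshold, and finally returns to the constrained problem.
Their later paper~\cite{CM17} covers autoregressive sources and drops two
auxiliary assumptions of~\cite{CM14}. It again starts from the finite horizon
structural results and from the problem with a price per transmission. The
extension to packet-drop channels in~\cite{CM18} also rests on dynamic
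programming and majorization.

Several ingredients of our proof are classical. The list success probabilities
used below are averaged versions of the partial sums that define majorization,
as used in~\cite{HMY,NBTV}. Writing a symmetric unimodal distribution as a
mixture of uniform ones is a standard device, used in~\cite{CM14}
following~\cite{HMY}. Our Lemma~\ref{lem:hooks} is an identity behind the
discrete rearrangement inequalities of~\cite[Ch.~X]{HLP}, and its hooks are the
symmetric chains of de Bruijn, van Ebbenhorst Tengbergen, and
Kruyswijk~\cite{dBTK}. Arguments of this kind for the concentration of sums go
back to Erd\H{o}s~\cite{Erdos} and Kleitman~\cite{Kleitman}; Madiman, Wang, and
Woo~\cite{MWW} use products of chains to prove majorization for convolutions.
Converting a mixture of strategies into a stationary one through occupation
measures is also standard~\cite{Altman}. Luo and Pappas~\cite[Theorem~1(d)]{LP}
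state the resulting formula for finite average-cost Markov decision processes.

\subsection{Contributions}

We prove the main result of~\cite{CM14} by comparing an arbitrary pair of
transmission and estimation strategies directly with a threshold strategy. To
our knowledge, the new point is that the list success probabilities satisfy a
closed \emph{linear} inequality in which the strategy enters only through its
probability of transmitting. Averaging this inequality over time does the work
of the structural results, the dynamic programs, and the Lagrange relaxation.

The comparison shows that every strategy that uses up the budget, and departs
from a fixed threshold rule only at the threshold itself, is optimal. All steps
are proved below. Beyond elementary probability, we use only the convergence of
the Ces\`aro means of the powers of a finite stochastic matrix.

\subsection{Notation}

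We write $[a,b]$ for the set of integers from $a$ to $b$, $X_{0:t}$ for
$(X_0,\dots,X_t)$, and $\IND\{\cdot\}$ for an indicator. The words increasing
and decreasing are meant in the weak sense. Inequalities between vectors or
matrices hold entrywise, and $[A]_0$ is the row of a matrix $A$ with index~$0$.
The discount factor $\beta\in(0,1]$ is fixed throughout and is omitted from the
notation.

\section{Problem formulation}

\subsection{The communication system}

The source starts at $X_0=0$ and evolves as $X_{t+1}=X_t+W_t$, where the $W_t$
are independent integer random variables with $\PR(W_t=n)=p_{|n|}$. Its
transition matrix is $P_{xy}=p_{|x-y|}$. At time~$t$ the transmitter chooses
$U_t\in\{0,1\}$. The receiver observes $Y_t=X_t$ if $U_t=1$ and the blank symbol
$Y_t=\BLANK$ if $U_t=0$, and produces an estimate $\hat X_t\in\integers$. A
strategy $(f,g)$ consists of measurable maps
\[
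  U_t=f_t(X_{0:t},U_{0:t-1},\Xi),\qquad \hat X_t=g_t(Y_{0:t},\Xi),
\]
where $\Xi$ is any random seed independent of the source. This covers
deterministic, privately randomized, and jointly randomized strategies. The
optimal strategies found below use the seed only at the transmitter.

The distortion at time $t$ is $d(X_t-\hat X_t)$. We make two assumptions.
\begin{enumerate}
  \item[\textbf{(A1)}] $p_0\ge p_1\ge p_2\ge\cdots$ and $p_1>0$.
  \item[\textbf{(A2)}] $d$ is real-valued and even, and
    $0=d(0)\le d(1)\le d(2)\le\cdots$.
\end{enumerate}

\subsection{The optimization problems}

For a sequence $\{a_t\}_{t\ge0}$ that is bounded or non-negative, define
\[
  \AV{a_t}=(1-\beta)\sum_{t=0}^\infty\beta^ta_t\quad\text{if }\beta<1,
  \qquad
  \AV{a_t}=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}a_t\quad\text{if }\beta=1.
\]
This average is monotone, subadditive, and positively homogeneous. For bounded
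sequences,
\begin{equation}\label{eq:shift}
  \AV{a_t}=(1-\beta)a_0+\beta\AV{a_{t+1}}.
\end{equation}
Call a bounded sequence $\{b_t\}$ \emph{regular} if $\beta<1$ or if the
$\limsup$ above is a limit. In that case $\AV{a_t+cb_t}=\AV{a_t}+c\AV{b_t}$ for
every real~$c$.

The distortion and the transmission rate of a strategy are
\[
  D(f,g)=\AV{\EXP\,d(X_t-\hat X_t)},\qquad N(f,g)=\AV{\PR(U_t=1)}.
\]
For $\alpha\in(0,1)$, the \emph{distortion-transmission function} is
\[
  D^*(\alpha)=\inf\{D(f,g):N(f,g)\le\alpha\}.
\]
The discounted problem of~\cite{CM14} is the case $\beta<1$, and the long-term
average problem is the case $\beta=1$.

\subsection{The main result}

Let $Z_t$ be the last value transmitted up to time~$t$, or $0$ if there is none
(so $Z_{-1}=0$). Let $g^*$ be the estimation strategy $\hat X_t=Z_t$. Its errors
before and after the decision at time~$t$ are $E_t=X_t-Z_{t-1}$ and
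$R_t=X_t-Z_t$. They satisfy
\[
  E_0=0,\qquad R_t=(1-U_t)E_t,\qquad E_{t+1}=R_t+W_t.
\]
For an integer $k\ge0$ and $q\in[0,1]$, the \emph{Bernoulli strategy}
$f^{(k,q)}$ is silent if $|E_t|<k$, transmits if $|E_t|>k$, and transmits with
probability~$q$, using a fresh coin, if $|E_t|=k$. The \emph{threshold strategy}
$f^{(k)}=f^{(k,1)}$ transmits exactly when $|E_t|\ge k$; note that
$f^{(k+1)}=f^{(k,0)}$. Put $N^{(k)}=N(f^{(k)},g^*)$ and
$D^{(k)}=D(f^{(k)},g^*)$.

For $k\ge1$, let $P^{(k)}$ be the restriction of $P$ to the indices $|e|<k$.
From any such state the source leaves this set within $2k$ steps with
probability at least $p_1^{2k}$. Hence
\begin{equation}\label{eq:transient}
  (P^{(k)})^n\to0\quad\text{geometrically as }n\to\infty,
\end{equation}
and we may define
\[
  Q^{(k)}=(I-\beta P^{(k)})^{-1}=\sum_{n\ge0}(\beta P^{(k)})^n,\qquad
  M^{(k)}=\sum_{|e|<k}Q^{(k)}_{0e},\qquad
  L^{(k)}=\sum_{|e|<k}Q^{(k)}_{0e}\,d(e).
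\]

\begin{theorem}\label{thm:main}
Assume (A1) and (A2), and let $\beta\in(0,1]$.
\begin{enumerate}
\item We have $N^{(0)}=1$, $D^{(0)}=0$, and, for $k\ge1$,
  \[
    N^{(k)}=\frac1{M^{(k)}}-(1-\beta),\qquad D^{(k)}=\frac{L^{(k)}}{M^{(k)}}.
  \]
  In particular, $N^{(1)}=\beta(1-p_0)$ and $D^{(1)}=0$. The sequence $N^{(k)}$
  is strictly decreasing with limit~$0$.
\item Given $\alpha\in(0,1)$, let $k$ be the largest integer with
  $N^{(k)}\ge\alpha$, and define $\theta\in(0,1]$ by
  $\alpha=\theta N^{(k)}+(1-\theta)N^{(k+1)}$. Then
  \begin{equation}\label{eq:main}
    D^*(\alpha)=\theta D^{(k)}+(1-\theta)D^{(k+1)}.
  \end{equation}
  The function $D^*$ is continuous, decreasing, convex, and piecewise linear
  with vertices $(N^{(k)},D^{(k)})$. It vanishes for $\alpha\ge\beta(1-p_0)$.
\item Together with $g^*$, each of the following has rate $\alpha$ and
  distortion $D^*(\alpha)$:
  \begin{enumerate}
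  \item the mixture that tosses one coin at time $0$ and then always follows
    $f^{(k)}$ (with probability $\theta$) or $f^{(k+1)}$ (with probability
    $1-\theta$);
  \item the Bernoulli strategy $f^{(k,q^*)}$ with
    \begin{equation}\label{eq:q}
      q^*=\frac{\theta w}{\theta w+(1-\theta)w'},
    \end{equation}
    where $w$ and $w'$ are the values of $\AV{\PR(|E_t|=k)}$ under $f^{(k)}$ and
    $f^{(k+1)}$, respectively.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main result of~\cite[Secs.~II-C and III-F]{CM14}, without the
assumptions called (A3) and (A4) there, and with one correction. In~\cite{CM14}
the per-step probability in part~3b) is taken to be $\theta$ itself. That choice
is not optimal in general, as Section~\ref{sec:example} shows. The
curve~\eqref{eq:main} and the form of the optimal strategy are as stated
in~\cite{CM14}.
\end{remark}

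\section{Proof of the main result}

In Sec.~\ref{sec:hooks} we describe the effect of one source step on a finite
set. In Sec.~\ref{sec:lists} we deduce the linear inequality for list guessing,
and in Sec.~\ref{sec:compare} we use it to prove optimality. In
Sec.~\ref{sec:finish} we evaluate the threshold strategies and read off the
curve.

\subsection{One step of the source}\label{sec:hooks}

\begin{lemma}\label{lem:hooks}
Let $B$ be a set of $2i+1$ integers. For $r\ge0$ and $|i-r|\le j\le i+r$ there
are sets $B_{r,j}$ of $2j+1$ integers, determined by $B$, such that for all
$x\in\integers$,
\begin{equation}\label{eq:hooks}
  \PR(x+W_t\in B)=\sum_{r\ge0}(p_r-p_{r+1})
  \sum_{j=|i-r|}^{i+r}\IND\{x\in B_{r,j}\}.
\end{equation}
If $B=[-i,i]$, then $B_{r,j}=[-j,j]$.
\end{lemma}

\begin{proof}
Since $p_{|n|}=\sum_{r\ge|n|}(p_r-p_{r+1})$, the left side equals
$\sum_r(p_r-p_{r+1})\nu_r(x)$, where $\nu_r(x)$ is the number of points $(b,y)$
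of the grid $B\times[-r,r]$ with $b+y=x$. Write $B=\{b_0<\dots<b_{2i}\}$ and,
for $0\le\ell\le2\min\{i,r\}$, consider the hook
\[
  (b_\ell,-r),\ (b_\ell,-r+1),\ \dots,\ (b_\ell,r-\ell),\
  (b_{\ell+1},r-\ell),\ \dots,\ (b_{2i},r-\ell).
\]
The hooks partition the grid, because $(b_m,y)$ lies on hook $\ell$ exactly when
$\ell=\min\{m,r-y\}$. Hook $\ell$ has $2j+1$ points, where $j=i+r-\ell$, and
$b+y$ increases strictly along it. Let $B_{r,j}$ be the set of these $2j+1$
sums. Then $\nu_r(x)=\sum_j\IND\{x\in B_{r,j}\}$, which gives~\eqref{eq:hooks}.
If $B=[-i,i]$, the sums run from $-j$ to $j$.
\end{proof}

By (A1), the weights in~\eqref{eq:hooks} are non-negative. The condition
$|i-r|\le j\le i+r$ is equivalent to $|i-j|\le r\le i+j$, so the total weight of
the sets of size $2j+1$ is
\begin{equation}\label{eq:K}
  K_{ij}=p_{|i-j|}-p_{i+j+1},\qquad 0\le K_{ij}\le P_{ij}\qquad(i,j\ge0).
\end{equation}

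\subsection{A linear inequality for list guessing}\label{sec:lists}

\begin{definition}
A \emph{list at time $t$} is a finite set of integers given as a measurable
function of $(Y_{0:t},\Xi)$. For a given transmission strategy and $i\ge0$, let
$G_t(i)$ be the supremum of $\PR(X_t\in A)$ over all lists $A$ at time $t$ with
$2i+1$ elements.
\end{definition}

\begin{definition}
A transmission strategy has \emph{level} $k\ge1$ if it is silent whenever
$|E_t|<k$ and transmits whenever $|E_t|>k$. It may act arbitrarily when
$|E_t|=k$. For such a strategy, let $F_t(i)=\PR(|R_t|\le i)$. Since $|R_t|\le k$,
we have $F_t(i)=1$ for $i\ge k$.
\end{definition}

\begin{lemma}\label{lem:lists}
Let $t\ge0$. Every transmission strategy satisfies
\begin{equation}\label{eq:G}
  G_{t+1}(i)\le\PR(U_{t+1}=1)+\sum_{j\ge0}K_{ij}G_t(j),\qquad i\ge0.
\end{equation}
Every strategy of level $k$ satisfies
\begin{equation}\label{eq:F}
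  F_{t+1}(i)=\PR(U_{t+1}=1)+\sum_{j\ge0}K_{ij}F_t(j),\qquad 0\le i<k.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=A(Y_{0:t+1},\Xi)$ be a list with $2i+1$ elements. Let
$B=A(Y_{0:t},\BLANK,\Xi)$ be the list it would give if the transmitter were
silent at time $t+1$. As $A=B$ when $U_{t+1}=0$,
\[
  \PR(X_{t+1}\in A)\le\PR(U_{t+1}=1)+\PR(X_t+W_t\in B).
\]
The step $W_t$ is independent of $(X_t,B)$, so we may apply~\eqref{eq:hooks}
conditionally on this pair. Each $B_{r,j}$ is a list at time~$t$, and so
$\PR(X_t\in B_{r,j})\le G_t(j)$. This proves~\eqref{eq:G}.

For a strategy of level $k$ and $i<k$, the event $\{|R_{t+1}|\le i\}$ is the
disjoint union of $\{U_{t+1}=1\}$ and $\{|E_{t+1}|\le i\}$. Since
$E_{t+1}=R_t+W_t$ with $W_t$ independent of $R_t$, Lemma~\ref{lem:hooks} with
$B=[-i,i]$ shows that the second event has probability $\sum_jK_{ij}F_t(j)$.
This proves~\eqref{eq:F}.
\end{proof}

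\subsection{Optimality of threshold-based strategies}\label{sec:compare}

\begin{theorem}\label{thm:compare}
Let $f$ have level $k\ge1$, and suppose that its transmission probabilities
$\PR(U_t=1)$ form a regular sequence with average $\alpha$. Then
$D(f,g^*)\le D(f',g')$ for every strategy $(f',g')$ with $N(f',g')\le\alpha$.
\end{theorem}

\begin{proof}
Let $F_t$ and $U_t$ refer to $f$, and let $G_t$, $U'_t$, and $\hat X'_t$ refer
to $(f',g')$. Put
\[
  u_t(i)=G_t(i)-F_t(i),\qquad u_{-1}(i)=0,\qquad
  \delta_t=\PR(U'_t=1)-\PR(U_t=1).
\]
Subtract~\eqref{eq:F} from~\eqref{eq:G} and discard the terms with $j\ge k$, for
which $G_t(j)\le1=F_t(j)$. For $t\ge1$ this gives
\[
  u_t(i)\le\delta_t+\sum_{j=0}^{k-1}K_{ij}u_{t-1}(j),\qquad 0\le i<k.
\]
The same holds for $t=0$, because $F_0(i)=1$ and $U_0=0$.

Now average over $t$. By regularity, $\AV{\delta_t}=N(f',g')-\alpha\le0$, and
by~\eqref{eq:shift}, $\AV{u_{t-1}(j)}=\beta\AV{u_t(j)}$. Let $u$ be the vector
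with entries $\AV{u_t(i)}$, $0\le i<k$, and let
$\tilde K=(K_{ij})_{0\le i,j<k}$. Subadditivity gives $u\le\beta\tilde Ku$.
Since $\tilde K\ge0$, we may iterate to get $u\le(\beta\tilde K)^nu$. The right
side tends to $0$ by~\eqref{eq:K} and~\eqref{eq:transient}. Hence $u\le0$.

Finally, let $\Delta_i=d(i+1)-d(i)\ge0$. Then
$d(e)\ge\sum_{i<k}\Delta_i\IND\{|e|>i\}$, with equality for $|e|\le k$. The
interval $[\hat X'_t-i,\hat X'_t+i]$ is a list at time $t$, so
$\PR(|X_t-\hat X'_t|>i)\ge1-G_t(i)$. Therefore
\[
  \EXP\,d(R_t)=\sum_{i<k}\Delta_i\bigl(1-F_t(i)\bigr)
  \le\EXP\,d(X_t-\hat X'_t)+\sum_{i<k}\Delta_i\,u_t(i).
\]
Averaging once more gives
$D(f,g^*)\le D(f',g')+\sum_{i<k}\Delta_i\,u(i)\le D(f',g')$.
\end{proof}

\subsection{The constrained optimization problems}\label{sec:finish}

It remains to evaluate the candidate strategies. Both of the following
propositions come from one balance equation.

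\begin{proposition}\label{prop:vertices}
Under $f^{(k,q)}$ with $k\ge1$, the sequences $\PR(U_t=1)$ and $\PR(R_t=e)$ are
regular. Moreover, part~1) of Theorem~\ref{thm:main} holds.
\end{proposition}
The proof is in Appendix~\ref{app:vertices}.

\begin{proposition}\label{prop:bernoulli}
Let $k\ge1$ and $\theta\in(0,1]$. Then $w>0$, so that \eqref{eq:q} is well
defined, and $(f^{(k,q^*)},g^*)$ has rate $\theta N^{(k)}+(1-\theta)N^{(k+1)}$
and distortion $\theta D^{(k)}+(1-\theta)D^{(k+1)}$.
\end{proposition}
The proof is in Appendix~\ref{app:bernoulli}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1) is Proposition~\ref{prop:vertices}, and it shows that $k$ and $\theta$
are well defined.

Suppose that $k\ge1$. The mixture in 3a) has level $k$ and regular transmission
probabilities. By linearity, its rate is $\alpha$ and its distortion is the
right side of~\eqref{eq:main}. Theorem~\ref{thm:compare} shows that it is
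optimal, which proves~\eqref{eq:main} and~3a).
Proposition~\ref{prop:bernoulli} then gives~3b).

Suppose that $k=0$. Every $f^{(0,q)}$ keeps $R_t=0$ for all $t$. So the
distortion is zero, the law of $E_t$ does not depend on $q$, and the rate is
affine in $q$. Thus $w=w'>0$ and $q^*=\theta$, and \eqref{eq:main} and part~3)
hold in this case too.

By~\eqref{eq:main}, $D^*$ interpolates linearly between the points
$(N^{(k)},D^{(k)})$. It is therefore continuous and piecewise linear, and it
vanishes for $\alpha\ge N^{(1)}$. It is decreasing because a larger budget
admits more strategies. It is convex because an initial coin toss between the
optimal strategies for two budgets averages both their rates and their
distortions.
\end{proof}

\section{An example: A symmetric birth-death Markov chain}\label{sec:example}

Let $p_1=p\in(0,\frac13]$, $p_0=1-2p$, $d(e)=|e|$, and $\beta=1$. Substitution
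into $[Q^{(k)}]_0(I-P^{(k)})=[I]_0$ confirms that
$Q^{(k)}_{0e}=(k-|e|)/(2p)$. For $k\ge1$ this gives the vertices found
in~\cite{CM14},
\[
  N^{(k)}=\frac{2p}{k^2},\qquad D^{(k)}=\frac{k^2-1}{3k}.
\]
By~\eqref{eq:w} below, $w=2p/k^2$ and $w'=2/(k+1)^2$, so
\[
  q^*=\frac{\theta p(k+1)^2}{\theta p(k+1)^2+(1-\theta)k^2}.
\]

Take $p=0.3$ and $\alpha=3/8$. Then $k=1$, $\theta=1/2$, $D^*(\alpha)=1/4$, and
$q^*=6/11$. As a direct check, the distortion of $f^{(1,q)}$ is the stationary
probability $x$ that $|R_t|=1$, which satisfies
\[
  x=(1-q)\bigl(0.6(1-x)+0.4x\bigr).
\]
For $q=6/11$ this gives $x=1/4$. For $q=\theta=1/2$ it gives $x=3/11>1/4$. So
randomizing at each step with probability $\theta$ is not optimal.

\section{Conclusion}

The distortion-transmission function follows from one inequality: a transmission
can do no more than put the source value on the receiver's list, and one source
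step acts on the list success probabilities at best like the fixed matrix~$K$.
Threshold strategies lose nothing in either respect.

\subsection{Salient features of the proof}

The comparison $u\le0$ does not involve $d$. This explains why one strategy is
optimal for all distortion functions satisfying (A2). Signaling through silence
needs no separate treatment, since the lists may depend on the receiver's whole
history. The cases $\beta<1$ and $\beta=1$ need no separate treatment either,
since the powers of $\tilde K$ tend to zero even without discounting.

\subsection{Comments on the assumptions}

No growth condition on $d$, such as (A3) of~\cite{CM14}, is needed, because only
the values $d(0),\dots,d(k)$ enter the comparison. Assumption (A4)
of~\cite{CM14} requires the ratios $(D^{(k+1)}-D^{(k)})/(N^{(k)}-N^{(k+1)})$ to
increase with $k$. These are the negatives of the slopes of $D^*$, so (A4)
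always holds by convexity.

The inequality $p_0\ge p_1$ in (A1) cannot be dropped. If $p_1>p_0$, a
transmitter that is silent at time $0$, and afterwards exactly when the last
step was $+1$, allows perfect tracking at rate $\beta(1-p_1)<\beta(1-p_0)$. At
that rate the right side of~\eqref{eq:main} is positive whenever $d(1)>0$. This
is why the example requires $p\le\frac13$, rather than $p<\frac12$ as
in~\cite{CM14}.

\subsection{Deterministic implementation}

Theorem~\ref{thm:compare} places no restriction on how the decisions at
$|E_t|=k$ are made. For $\beta=1$, any deterministic rule of level $k$ is
therefore optimal once its expected transmission frequency converges
to~$\alpha$. This applies in particular to rules of the steering and
time-sharing types discussed in~\cite{CM14}.

\appendices

\section{Proof of Proposition~\ref{prop:vertices}}\label{app:vertices}

Fix $f^{(k,q)}$ with $k\ge1$. Let $s(e)$ be its probability of silence when
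$E_t=e$, so that $s(e)=1$ for $|e|<k$ and $s(\pm k)=1-q$. The process $R_t$ is a
Markov chain on the finite set $[-k,k]$, and $\PR(U_{t+1}=1)$ is a fixed linear
function of the law of $R_t$. This gives regularity.

Let $\pi(e)=\AV{\PR(R_t=e)}$ and $N=\AV{\PR(U_t=1)}$. We have $R_0=0$, $U_0=0$,
and
\[
  \PR(R_{t+1}=e)=\IND\{e=0\}\,\PR(U_{t+1}=1)+s(e)\sum_x\PR(R_t=x)P_{xe}.
\]
Averaging and using~\eqref{eq:shift}, we obtain
\begin{equation}\label{eq:balance}
  \pi(e)=(1-\beta+N)\IND\{e=0\}+\beta s(e)\sum_x\pi(x)P_{xe}
  \quad(|e|\le k),\qquad \sum_e\pi(e)=1.
\end{equation}
The matrix $H=(P_{xe}s(e))_{|x|,|e|\le k}$ satisfies $0\le H\le P^{(k+1)}$, so
$I-\beta H$ is invertible by~\eqref{eq:transient}. The first equation forces
$\pi=(1-\beta+N)[(I-\beta H)^{-1}]_0$, and the second then determines $N$. Thus
\eqref{eq:balance} has exactly one solution $(\pi,N)$.

For $q=1$ we have $\pi(\pm k)=0$, and $\pi=(1-\beta+N)[Q^{(k)}]_0$ on $|e|<k$.
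Summing gives $1-\beta+N^{(k)}=1/M^{(k)}$, and then
$D^{(k)}=\sum_e\pi(e)d(e)=L^{(k)}/M^{(k)}$. In particular,
$M^{(1)}=1/(1-\beta p_0)$ and $L^{(1)}=0$. The strategy $f^{(0)}$ always
transmits, so $D^{(0)}=0$ and $N^{(0)}=1>N^{(1)}$.

Let $\tau_k$ be the first time at which $|X_t|\ge k$. The series for $Q^{(k)}$
shows that $M^{(k)}=\EXP\sum_{t<\tau_k}\beta^t$. We have $\tau_{k+1}\ge\tau_k$,
with strict inequality when the first $k$ steps all equal $+1$, an event of
probability $p_1^k>0$. Hence $M^{(k)}$ is strictly increasing. Since
$\tau_k\to\infty$, monotone convergence gives $1/M^{(k)}\to1-\beta$. Thus
$N^{(k)}$ decreases strictly to $0$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:bernoulli}}\label{app:bernoulli}

Let $(\pi,N^{(k)})$ and $(\pi',N^{(k+1)})$ be the solutions
of~\eqref{eq:balance} for $q=1$ and $q=0$. By~\eqref{eq:shift} and symmetry, for
$e=\pm k$,
\begin{equation}\label{eq:w}
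  \pi(e)=0,\qquad \beta\sum_x\pi(x)P_{xe}=\frac w2,\qquad
  \pi'(e)=\beta\sum_x\pi'(x)P_{xe}=\frac{w'}2.
\end{equation}
Since $Q^{(k)}_{0,k-1}\ge(\beta p_1)^{k-1}$, we have
$w\ge2\beta p_1\pi(k-1)>0$.

Consider the pair
$\bigl(\theta\pi+(1-\theta)\pi',\ \theta N^{(k)}+(1-\theta)N^{(k+1)}\bigr)$. It
satisfies the normalization in~\eqref{eq:balance}. It also satisfies the
equations with $|e|<k$, which do not involve $q$. By~\eqref{eq:w}, the equations
with $e=\pm k$ read
\[
  (1-\theta)w'=(1-q)\bigl(\theta w+(1-\theta)w'\bigr),
\]
which holds for $q=q^*$. By uniqueness, this pair gives the averaged law of
$R_t$ and the rate under $f^{(k,q^*)}$. Summing the law against $d$ gives the
distortion. \hfill$\square$

\end{document}
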